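\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{example}{Example}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\bc}{{\mathbf c}}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\title{Short proofs for binary linear codes with few weights
from two-to-one functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Li, Helleseth and Qu obtained binary linear codes with few weights from nine
families of two-to-one functions over $\gf_{2^n}$. We give a short, self-contained
proof of their results, including the two-to-one property of every family. After
a change of variable, each function is built from a Gold function (in one family,
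any almost bent permutation) and linear maps, or is affine on the cosets of the
kernel of a trace. The Gold function is then the only one for which the kernel of
a bilinear form has to be computed. No factorization criterion for cubics or
quartics is needed, and one formula replaces all the three-weight tables. The
argument also gives the weight distributions that the original paper left open
for these families.
\end{abstract}

\section{Introduction}

A binary $[\ell,k]$ linear code is a $k$-dimensional subspace of $\gf_2^{\ell}$.
Its weight distribution lists the number of codewords of each Hamming weight, and
it is a $t$-weight code if exactly $t$ nonzero weights occur. The code is
\emph{projective} if the columns of a generator matrix are nonzero and distinct.
Codes with few weights are used in secret sharing and in the construction of
association schemes and strongly regular graphs.

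Two standard constructions attach a code to a function $f$ on $\gf_{2^n}$ with
$f(0)=0$. Write $\tr_n$ for the absolute trace. The first construction
\cite{CCZ} gives
$$\C_f=\left\{\bc_{a,b}=(\tr_n(ax+bf(x)))_{x\in\gf_{2^n}^*}:
a,b\in\gf_{2^n}\right\}.$$
The second \cite{DN,Ding} takes $D(f)={\rm Im}(f)\setminus\{0\}$ as a defining set
and gives
$$\C_{D(f)}=\left\{\bc_b=(\tr_n(by))_{y\in D(f)}: b\in\gf_{2^n}\right\}.$$
Both codes are projective. They are closely related when $f$ is \emph{two-to-one},
that is, when each of its values is taken exactly twice.

Two-to-one functions were studied in general by Mesnager and Qu \cite{MQ}, and Li,
Mesnager and Qu \cite{LMQ} found sparse examples by the multivariate method and
resultants. Li, Li, Helleseth and Qu \cite{LLHQ} applied both constructions to the
nine families in Table~\ref{summary}. Their main result is the description of these
codes in their Theorems 8--17, 24 and 25. (We use the numbering of the June 2020
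arXiv version.) Their proof treats the quadratic families one at a time. It finds
the kernel of a bilinear form, evaluates a quadratic form on that kernel, and
solves a system of moment equations. The two longest arguments also use
factorization criteria for cubics or quartics. For most families the two-to-one
property is quoted from \cite{LMQ}.

In this paper we prove all of Table~\ref{summary} by a shorter route. We say that a
code has \emph{type} $(r,k,A)$ if it is a projective $[2^r-1,k]$ code whose nonzero
weights lie in $\{2^{r-1},\,2^{r-1}\pm A/2\}$. The type determines the weight
distribution, so only the type has to be found. ``Simplex'' denotes the
$[2^{n-1}-1,n-1]$ code with weight enumerator $1+(2^{n-1}-1)z^{2^{n-2}}$.
The proof rests on three observations.
\begin{enumerate}[(1)]
\item For $f_1,f_2,f_4,f_5$ and $f_7$, the code $\C_f$ is a Gold code or a subcode
of one, up to the order of the coordinates.
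\item The functions $f_6$ and $f_8$ map each coset of the kernel of a relative trace
affinely and bijectively onto another such coset.
\item The function $f_9$ is an almost bent function restricted to a hyperplane, and
a rescaling reduces $f_3$ to this case.
\end{enumerate}

\begin{table}[!t]
\centering
\caption{The main result. Here $m\ge1$, $q=2^m$, $\sigma=2^{m+1}$,
$\omega\in\gf_4\setminus\gf_2$, $\gcd(t,n)=1$, and $P$ is an almost bent
permutation with $P(0)=0$}\label{summary}
\footnotesize
\begin{tabular}{llccc}
\hline
Two-to-one function & $n$ & $\C_f$ & $\C_{D(f)}$ & Thm.\ in \cite{LLHQ}\\
\hline
$f_1=x^{(2^{n-1}+q-1)/3}+x^q+\omega x$ & $2m$, $m\ge3$ odd
 & $(n,2n,2^{m+1})$ & $(n-1,n,2^m)$ & 8\\
$f_2=x^{\sigma+2}+x^\sigma+x^2+x$ & $2m+1$
 & $(n,2n,2^{m+1})$ & $(n-1,n,2^m)$ & 9\\
$f_3=x^{2^n-\sigma+2}+x^\sigma+x^2+x$ & $2m+1$
 & $(n,2n,2^{m+1})$ & $(n-1,n,2^m)$ & 10\\
$f_4=x^{\sigma+2}+x^{\sigma+1}+x^2+x$ & $2m+1$
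 & $(n,2n-1,2^{m+1})$ & simplex & 11\\
$f_5=x^{2\sigma+4}+x^{\sigma+2}+x^2+x$ & $2m+1$
 & $(n,2n-1,2^{m+1})$ & simplex & 12\\
$f_6=x^{q^2+1}+x^{2q}+x^{q+1}+x$ & $3m$, $m\not\equiv1\ (3)$
 & $(n,5m,2^{2m})$ & simplex & 13\\
$f_7=\tr_{n/m}(x^{q+1})+x$ & $\ell m$, $\ell\ge3$ odd
 & $(n,n+m,2^{\frac{n+m}2})$ & $(n-1,n,2^{\frac{n+m-2}2})$ & 14, 16\\
$f_8=x^{2q^2+1}+x^{2q+1}+x^4+x^3$ & $3m$, $m\ge3$ odd
 & Table \ref{five1} & $(n-1,n,2^{\frac{5m-1}2})$ & 15, 17\\
$f_9=P(x^{2^t}+x)$ & $2m+1$
 & Table \ref{five2} ($m\ge2$) & $(n-1,n,2^m)$ & 24, 25\\
\hline
\end{tabular}
\end{table}

Table~\ref{summary} says somewhat more than \cite{LLHQ}. There the code $\C_{f_6}$
is treated only for $3\mid m$, and only the possible weights of $\C_{f_3}$,
$\C_{f_8}$ and (for Gold exponents) $\C_{f_9}$ are given. Their distributions are
the subject of Problem 20 and Conjecture 26 of that paper. Conversely, three
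degenerate cases of the statements in \cite{LLHQ} are false and have to be excluded;
see Remark~\ref{degenerate}.

The tools we use are classical, and we include their short proofs. The spectrum in
Lemma~\ref{gold} is due to Gold \cite{Gold} and Kasami \cite{Kasami}. The invariance
of $\C_f$ under inversion and under the addition of linear maps goes back to
\cite{CCZ}. Arguing coset by coset is the idea of the Akbary--Ghioca--Wang criterion
\cite{AGW}, adapted to two-to-one maps in \cite{MQ,YZW}. K\"olsch and Kyureghyan
\cite{KK} explain sparse two-to-one polynomials by o-monomials, as we do for $f_1$
and $f_8$. Li, Li and Zhang \cite{LLZ} treat maps $cx+\tr_{n/m}(x^d)$ by reduction to
the subfield and by Dickson polynomials. Their maps include $f_7$ for all $m$, and
$f_1$ takes this shape after a substitution. The five-weight count in Section~V is
essentially that of Wang, Zheng and Ding \cite{WZD} for punctured almost bent codes.
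Mesnager, Qian, Cao and Yuan \cite{MQCY} report a complete solution of one problem of
\cite{LLHQ} and a partial solution of another. We have not compared our tables with
theirs, and we claim no priority for the additional distributions. Our contribution
is the short proof.

Section II collects the auxiliary results. Sections III, IV and V treat the three
groups of functions, with $f_3$ placed among the other quadrinomials in Section III.
Section VI concludes.

\section{Preliminaries}

Let $F=\gf_{2^n}$, $\chi(x)=(-1)^{\tr_n(x)}$ and $H=\ker\tr_n$. For $m\mid n$, let
$\tr_{n/m}$ be the trace onto $\gf_{2^m}$. ``Linear'' means $\gf_2$-linear. The
adjoint $L^*$ of a linear map $L$ is defined by $\tr_n(bL(x))=\tr_n(L^*(b)x)$ and has
the same rank as $L$. If $\gcd(t,n)=1$, the linear map $\psi_t(x)=x^{2^t}+x$ has
kernel $\gf_2$ and image $H$.

\subsection{Binary codes from two-to-one functions}

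The Walsh transform $W_f(a,b)=\sum_{x\in F}\chi(ax+bf(x))$ gives the weights through
$$\wt(\bc_{a,b})=2^{n-1}-\tfrac12W_f(a,b).$$
If $f$ is two-to-one, then $|D(f)|=2^{n-1}-1$ and
$\wt(\bc_b)=\frac12\wt(\bc_{0,b})$. Adding a linear map $L$ to $f$ does not change
$\C_f$, since it only replaces $a$ by $a+L^*(b)$.

\begin{table}[!t]
\centering
\caption{The weight distribution of a code of type $(r,k,A)$}\label{three}
\begin{tabular}{cc}
\hline
Weight & Multiplicity\\
\hline
$0$ & $1$\\
$2^{r-1}\mp A/2$ & $(2^k-2^r)(2^r\pm A)/(2A^2)$\\
$2^{r-1}$ & $2^k-1-2^r(2^k-2^r)/A^2$\\
\hline
\end{tabular}
\end{table}

\begin{Lemma}\label{count}
\begin{enumerate}[(1)]
\item A code of type $(r,k,A)$ has the weight distribution in Table~\ref{three}.
\item Let $f$ be two-to-one and let $\C_f$ have type $(n,k,A)$. If $\bc_{0,b}\ne0$
for all $b\neq0$, and in particular if $k=2n$, then $\C_{D(f)}$ has type
$(n-1,n,A/2)$.
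\item If $f$ is two-to-one with values in $H$, then $\C_{D(f)}$ is the simplex code.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Append a zero coordinate to the code and put
$S(\bc)=\sum_i(-1)^{c_i}=2^r-2\wt(\bc)$. The $2^r$ columns are distinct and one of
them is zero, so orthogonality gives $\sum_\bc S(\bc)=2^k$ and
$\sum_\bc S(\bc)^2=2^{k+r}$. If $X_\pm$ nonzero codewords have $S=\pm A$, then
$$A(X_+-X_-)=2^k-2^r,\qquad A^2(X_++X_-)=2^r(2^k-2^r).$$

(2) This follows from $\wt(\bc_b)=\frac12\wt(\bc_{0,b})$.

(3) By counting, $D(f)=H\setminus\{0\}$. A nonzero linear form on $H$ has weight
$2^{n-2}$.
\end{proof}

For a function $f=P\circ\psi_t$, the substitution $y=\psi_t(x)$ gives
\begin{equation}\label{hyper}
\sum_{x\in F}\chi(c\psi_t(x)+bf(x))=\sum_{y\in F}(1+\chi(y))\chi(cy+bP(y))
=W_P(c,b)+W_P(c+1,b).
\end{equation}
If $P$ is a permutation and $b\ne0$, then $W_P(0,b)=0$. Taking $c=0$, we recover
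\cite[Proposition 22]{LLHQ}:
\begin{equation}\label{hyper0}
W_f(0,b)=W_P(1,b).
\end{equation}

\subsection{Quadratic functions and Gold codes}

\begin{Lemma}\label{period}
Let $Q:F\to\gf_2$ have algebraic degree at most two, and let $R$ be the set of $y$
for which $Q(x+y)+Q(x)$ does not depend on $x$. If $S=\sum_x(-1)^{Q(x)}$ is nonzero,
then every $y\in R$ is a period of $Q$, and $S^2=2^n|R|$.
\end{Lemma}

\begin{proof}
If $Q(x+y)=Q(x)+1$ for all $x$, then $S=-S$. So the affine function
$x\mapsto Q(x+y)+Q(x)$ is zero for $y\in R$, and it is balanced for $y\notin R$.
Now use $S^2=\sum_y\sum_x(-1)^{Q(x+y)+Q(x)}$.
\end{proof}

\begin{Lemma}\label{gold}
Let $G(x)=x^{2^i+1}$ and $s=\gcd(i,n)$, and suppose that $n/s$ is odd and larger
than $1$. Then $G$ permutes $F$, and $W_G(a,b)\in\{0,\pm2^{(n+s)/2}\}$ for
$(a,b)\ne(0,0)$. If $\Lambda$ and $L$ are linear and $\Lambda$ has rank $\rho$, then
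$\C_{\Lambda\circ G+L}$ has type $(n,\,n+\rho,\,2^{(n+s)/2})$.
\end{Lemma}

\begin{proof}
We have $\gcd(2i,n)=s$. So $\gcd(2^i+1,2^n-1)$ divides $2^s-1$, hence $2^i-1$, and
must be $1$. The case $b=0$ is trivial, and for $b\ne0$ we may rescale $x$ so that
$b=1$. For $Q(x)=\tr_n(ax+G(x))$,
$$Q(x+y)+Q(x)=\tr_n\big((y^{2^{2i}}+y)x^{2^i}\big)+Q(y).$$
Thus $R=\gf_{2^s}$, and Lemma~\ref{period} gives the spectrum. As
$2^{(n+s)/2}<2^n$, distinct pairs $(a,b)$ give distinct words of $\C_G$. The code
$\C_{\Lambda\circ G+L}$ consists of those with $b\in{\rm Im}(\Lambda^*)$.
\end{proof}

\subsection{Two binomials of low degree}

The binomials below come from Segre's hyperoval \cite{Segre} and from a translation
hyperoval. The proofs are the usual ones.

\begin{Lemma}\label{binom}
If $q=2^m$ with $m$ odd, then $u^6+u$ and $u^4+u^3$ are two-to-one on $\gf_q$.
\end{Lemma}

\begin{proof}
Fix $u$. The values of the first binomial at $u+h$ and $u$ differ by $h(E(h)+1)$,
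where $E(h)=h^5+u^2h^3+u^4h$ is a Dickson polynomial. As $E(0)=0$, it suffices to
show that $E$ permutes $\gf_q$. Write $h=\alpha+\beta$ with $\alpha\beta=u^2$ and
$\alpha,\beta\in\gf_{q^2}$. Then $\alpha^5+\beta^5=E(h)$ and
$\alpha^5\beta^5=u^{10}$, so $E(h)$ determines $\{\alpha^5,\beta^5\}$. Since
$5\nmid q^2-1$, it determines $\{\alpha,\beta\}$, and hence $h$.

The second binomial has the roots $0$ and $1$. For $c\neq0$, the substitution $z=1/u$
turns $u^4+u^3=c$ into $cz^4+z=1$. The left side is linear, and its kernel has two
elements because $3\nmid q-1$.
\end{proof}

\section{Binary linear codes from Gold functions}

\subsection{The case $n=2m$}

\begin{Th}\label{T1}
Let $n=2m$ with $m\ge3$ odd. Then $f_1$ is two-to-one, $\C_{f_1}$ has type
$(n,2n,2^{m+1})$, and $\C_{D(f_1)}$ has type $(n-1,n,2^m)$.
\end{Th}

\begin{proof}
Write $f_1(x)=x^d+L(x)$ with $d=(q^2/2+q-1)/3$ and $L(x)=x^q+\omega x$. We have
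$d(4q+2)=1+(q^2-1)(2q+5)/3$ and $3\mid2q+5$. So the substitution $x=z^{4q+2}$, also
used in \cite{LMQ,LLHQ}, is bijective and gives $x^d=z$. It turns the words
$\tr_n(ax+bx^d)$ of $\C_{f_1}$ into the words $\tr_n(bz+aG(z)^2)$, where
$G(z)=z^{2^{m+1}+1}$. Lemma~\ref{gold}, with $s=\gcd(m+1,2m)=2$, gives the type of
$\C_{f_1}$.

Now write $z=u\omega^2+v$ with $u,v\in\gf_q$. Since $\omega^q=\omega^2$,
$$x=(z^{2q+1})^2=u^6\omega^2+(u^2v+uv^2)^2\omega+v^6 .$$
The map $L$ is $\gf_q$-linear, with $L(\omega)=0$ and $L(1)=L(\omega^2)=\omega^2$.
Hence
$$f_1(x)=z+L(x)=v+(u^6+u+v^6)\,\omega^2,$$
which is two-to-one by Lemma~\ref{binom}. Lemma~\ref{count}(2) completes the proof.
\end{proof}

\subsection{The case $n=2m+1$}

Here $\sigma=2^{m+1}$ satisfies $x^{\sigma^2}=x^2$ on $F$, and
$\gcd(m,n)=\gcd(m+1,n)=1$.

\begin{Th}\label{T2}
Let $n=2m+1\ge3$. Then $f_2$, $f_4$ and $f_5$ are two-to-one, and
\begin{enumerate}[(1)]
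\item $\C_{f_2}$ has type $(n,2n,2^{m+1})$ and $\C_{D(f_2)}$ has type $(n-1,n,2^m)$;
\item for $f\in\{f_4,f_5\}$, the code $\C_f$ has type $(n,2n-1,2^{m+1})$ and
$\C_{D(f)}$ is the simplex code.
\end{enumerate}
\end{Th}

\begin{proof}
Let $G(x)=x^{\sigma+1}$, so that $G(x)^\sigma=x^{\sigma+2}$. Up to linear terms,
$f_2,f_4,f_5$ equal $\Lambda\circ G$ with
$\Lambda(y)=y^\sigma$, $y^\sigma+y$, $y^{2\sigma}+y^\sigma$, respectively. These maps
have ranks $n$, $n-1$, $n-1$, and Lemma~\ref{gold} gives the types of the codes
$\C_f$.

Put $\psi=\psi_{m+1}$ and $g(x)=x^{\sigma+2}+x=x(G(x)+1)$. The identity
$\psi(G(y))=(y+1)G(y)$, at $y=x+1$ and at $y=G(x)+1$, gives
$$f_4(x)=\psi\big(G(x+1)\big),\qquad G(g(x))=\psi\big(G(G(x)+1)\big).$$
As $G$ is a permutation, $f_4$ is two-to-one onto $H$ and $g$ is two-to-one onto
$G^{-1}(H)$. Hence $f_2(x)=g(x+1)$ is two-to-one. Since
$\tr_n(G(y+1))=\tr_n(G(y))+1$, the image of $g$ contains exactly one element of each
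pair $\{y,y+1\}$. So $f_5=g^2+g$ is two-to-one, with values in $H$. Now apply
Lemma~\ref{count}(2) and (3).
\end{proof}

\begin{Th}\label{T3}
Let $n=2m+1\ge3$. Then $f_3$ is two-to-one, $\C_{f_3}$ has type $(n,2n,2^{m+1})$, and
$\C_{D(f_3)}$ has type $(n-1,n,2^m)$.
\end{Th}

\begin{proof}
Let $d=2^n-\sigma+2$ and $e=2^m+1$. By Lemma~\ref{gold}, $G(y)=y^e$ is a permutation.
Modulo $2^n-1$ we have $de\equiv2^m+2$ and $\sigma e\equiv\sigma+1$, so
$$f_3(y^e)=y^{2^m+2}+y^{\sigma+1}+y^{\sigma+2}+y^{2^m+1}=(y^2+y)^e .$$
Thus $f_3$ is two-to-one, and $W=W_{f_3}(a,b)$ equals $\sum_y(-1)^{Q(y)}$ for the
quadratic function
$$Q(y)=\tr_n\big(ay^e+b(y^2+y)^e\big).$$

Suppose that $(a,b)\ne(0,0)$ and $W\ne0$. As $2^n$ is not a square,
Lemma~\ref{period} shows that $Q$ has a period $\lambda\ne0$. We may assume that
$\lambda=1$. Indeed, $Q(y)=\tr_n(\alpha y^e+by^{de})$, where
$(a,b)\mapsto(\alpha,b)$ is a linear bijection. Replacing $y$ by $\lambda y$
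multiplies $\alpha$ and $b$ by nonzero constants and does not change $W$.

With $\lambda=1$ we get, for all $y$,
$$0=Q(y+1)+Q(y)=\tr_n(a\psi_m(y))+\tr_n(a).$$
So $\tr_n(a)=0$, and $a$ is orthogonal to $H$, that is, $a\in\gf_2$. Since $n$ is
odd, $a=0$, and hence $b\ne0$. Now \eqref{hyper0} and Lemma~\ref{gold} give
$W=W_G(1,b)=\pm2^{m+1}$. As $2^{m+1}<2^n$, the code $\C_{f_3}$ has dimension $2n$ and
the stated type. Lemma~\ref{count}(2) gives the type of $\C_{D(f_3)}$.
\end{proof}

\begin{Rem}
\emph{The exponent $d\equiv\sigma^2-\sigma+1$ is a Kasami exponent. So the type of
$\C_{f_3}$ can also be deduced from Kasami's theorem \cite{Kasami}, for which
Dobbertin \cite{Dob} gave a proof by quadratic forms. The argument above does not use
that theorem.}
\end{Rem}

\subsection{The case $n=\ell m$}

\begin{Th}\label{T7}
Let $n=\ell m$ with $\ell$ odd. Then $f_7$ is two-to-one. If $\ell\ge3$, then
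$\C_{f_7}$ has type $(n,n+m,2^{(n+m)/2})$ and $\C_{D(f_7)}$ has type
$(n-1,n,2^{(n+m-2)/2})$.
\end{Th}

\begin{proof}
Let $T=\tr_{n/m}$. If $f_7(x+u)=f_7(x)$, then $u\in\gf_q$, because $T$ takes its
values in $\gf_q$. For $u\in\gf_q$,
$$f_7(x+u)+f_7(x)=uT(x^q+x)+u^2T(1)+u=u^2+u.$$
So $f_7$ is two-to-one. For $\ell\geq3$, Lemma~\ref{gold} with $i=s=m$ and
$\Lambda=T$ gives the type of $\C_{f_7}$. It also shows that
$\tr_n(bf_7(x))=\tr_n(bx+T(b)x^{q+1})$ is not identically zero for $b\ne0$, so
Lemma~\ref{count}(2) applies.
\end{proof}

\section{Binary linear codes from $x\,\tr_{3m/m}(x)^j$}

In this section $n=3m$, $T=\tr_{n/m}$ and $K=\ker T$. As $T$ is the identity on
$\gf_q$, we have $F=\gf_q\oplus K$, and $\tr_n=\tr_m$ on $\gf_q$. The sum
$\sum_{h\in K}\chi(ch)$ equals $q^2$ for $c\in\gf_q$ and $0$ otherwise. The two
remaining quadrinomials are
$$f_6(x)=xT(x)+x^{2q}+x^2+x,\qquad f_8(x)=xT(x)^2+x^4.$$

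\subsection{The two-to-one property}

\begin{Th}\label{T68}
The function $f_6$ for $m\not\equiv1\pmod3$, and the function $f_8$ for $m$ odd, map
each coset $u+K$, $u\in\gf_q$, bijectively onto $(u^2+u)+K$ and $(u^4+u^3)+K$,
respectively. Both functions are two-to-one.
\end{Th}

\begin{proof}
For $u\in\gf_q$ and $h\in K$ we have $h+h^q=h^{q^2}$, so
$$f_6(u+h)=(u^2+u)+\big(h^{2q^2}+(u+1)h\big),\qquad
f_8(u+h)=(u^4+u^3)+\big(h^4+u^2h\big).$$
In each case the last bracket is a linear map from $K$ to $K$. Suppose that it
vanishes at some $h\neq0$, and put $\zeta=h^{q-1}$.

For $f_8$ we get $h^3\in\gf_q^*$. So $\zeta^3=1$, and $\zeta=1$ because $n$ is odd.
For $f_6$ we get $h^{2q^2-1}\in\gf_q^*$, so $\zeta^{2q^2}=\zeta$. Taking $q$-th powers
gives $\zeta^2=\zeta^q$, and therefore $\zeta^8=\zeta^{q^3}=\zeta$. Thus
$\zeta^7=\zeta^{q-2}=1$, and $\zeta=1$ because $7\nmid q-2$.

In both cases $h\in\gf_q\cap K=\{0\}$, a contradiction. This proves the first
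assertion. The second follows because $u^2+u$ and, by Lemma~\ref{binom}, $u^4+u^3$
are two-to-one on $\gf_q$.
\end{proof}

\subsection{The weight distributions}

\begin{table}[!t]
\centering
\caption{The weight distribution of $\C_{f_8}$, where $q=2^m$}\label{five1}
\begin{tabular}{cc}
\hline
Weight & Multiplicity\\
\hline
$0$ & $1$\\
$2^{n-1}\mp2^{(5m-1)/2}$ & $(q-1)(q\pm\sqrt{2q})/4$\\
$2^{n-1}\mp2^{2m-1}$ & $(q^3-q)(q^2\pm q)/2$\\
$2^{n-1}$ & $q^6-q^5+q^3-(q^2-q)/2-1$\\
\hline
\end{tabular}
\end{table}

\begin{Th}\label{C68}
Let $n=3m$.
\begin{enumerate}[(1)]
\item If $m\not\equiv1\pmod3$, then $\C_{f_6}$ has type $(n,5m,2^{2m})$ and
$\C_{D(f_6)}$ is the simplex code.
\item If $m\ge3$ is odd, then $\C_{f_8}$ is a five-weight $[2^n-1,2n]$ code with the
distribution in Table~\ref{five1}, and $\C_{D(f_8)}$ has type
$(n-1,n,2^{(5m-1)/2})$.
\end{enumerate}
\end{Th}

\begin{proof}
We have $\C_{f_6}=\C_{g_1}$ and $\C_{f_8}=\C_{g_2}$, where $g_j(x)=xT(x)^j$. Write
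$x=u+h$ and sum over $h\in K$ first, as for a Maiorana--McFarland function:
$$W_{g_j}(a,b)=q^2\sum_{u\in\gf_q:\ a+bu^j\in\gf_q}\chi\big((a+bu^j)u\big).$$
If $b\notin\gf_q$, this sum has at most one term. If $b\in\gf_q$, it is empty unless
$a\in\gf_q$. So $W_{g_j}(a,b)$ vanishes outside the following two cases.
\begin{enumerate}[(i)]
\item If $b\notin\gf_q$ and $a=v+bu^j$ with (unique) $u,v\in\gf_q$, it equals
$q^2(-1)^{\tr_m(uv)}$.
\item If $a,b\in\gf_q$, it equals $q^2\sum_{u\in\gf_q}(-1)^{\tr_m(au+bu^{j+1})}$.
\end{enumerate}

(1) For $j=1$, the value in (ii) is $q^3$ if $b=a^2$ and $0$ otherwise. So exactly $q$
pairs give the zero word, and $\C_{f_6}$ has type $(n,5m,q^2)$. By Theorem~\ref{T68},
$f_6$ takes its values in $H$, and Lemma~\ref{count}(3) applies.

(2) For $j=2$, the sum in (ii) is the Walsh transform of the Gold function $u^3$ on
$\gf_q$, whose code has type $(m,2m,\sqrt{2q})$. By Table~\ref{three}, the nonzero
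pairs in (ii) give the values $\pm q^2\sqrt{2q}$ exactly $(q-1)(q\pm\sqrt{2q})/4$
times, and $0$ otherwise. In (i), each of the $q^3-q$ choices of $b$ gives the values
$\pm q^2$ exactly $(q^2\pm q)/2$ times. All these values are smaller than $q^3$, so
the dimension is $2n$ and Table~\ref{five1} follows.

Finally, Theorem~\ref{T68} gives
$$W_{f_8}(0,b)=\sum_{u\in\gf_q}\chi\big(b(u^4+u^3)\big)\sum_{h\in K}\chi(bh).$$
This is $0$ for $b\notin\gf_q$. For $b\in\gf_q^*$ it is the value in (ii) with
$a=b^{1/4}$, so it lies in $\{0,\pm q^2\sqrt{2q}\}$. This gives the type of
$\C_{D(f_8)}$.
\end{proof}

\begin{example}
For $m=3$, Table~\ref{five1} shows that $\C_{f_8}$ is a $[511,18]$ code with weight
enumerator
$$1+21z^{128}+18144z^{224}+229859z^{256}+14112z^{288}+7z^{384}.$$
\end{example}

\section{Binary linear codes from $P(x^{2^t}+x)$}

Let $n=2m+1\ge3$, $N=2^n$ and $A=2^{m+1}$, so that $A^2=2N$. A function $P$ is
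\emph{almost bent} if $W_P(a,b)\in\{0,\pm A\}$ for all $(a,b)\ne(0,0)$. Theorem 24 of
\cite{LLHQ} concerns the known almost bent power permutations. Its Theorem 25 concerns
$x^{2^i+1}$ with $\gcd(i,n)=1$, which is an almost bent permutation by
Lemma~\ref{gold}. The next theorem contains both.

\begin{table}[!t]
\centering
\caption{The weight distribution of $\C_{f_9}$, where $N=2^n$ and $A=2^{m+1}$}
\label{five2}
\begin{tabular}{cc}
\hline
Weight & Multiplicity\\
\hline
$0$ & $1$\\
$2^{n-1}\mp2^{m+1}$ & $(N-2)(N\pm2A)/32$\\
$2^{n-1}\mp2^{m}$ & $N(N\pm A)/8$\\
$2^{n-1}$ & $(11N^2+2N)/16-1$\\
\hline
\end{tabular}
\end{table}

\begin{Th}\label{T9}
Let $P$ be an almost bent permutation with $P(0)=0$, and let $f=f_9=P\circ\psi_t$
with $\gcd(t,n)=1$. Then $f$ is two-to-one, and
\begin{enumerate}[(1)]
\item $\C_{D(f)}$ has type $(n-1,n,2^m)$;
\item for $m\ge2$, the code $\C_f$ is a five-weight $[2^n-1,2n]$ code with the
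distribution in Table~\ref{five2}.
\end{enumerate}
\end{Th}

\begin{proof}
The function $f$ is two-to-one because $\psi_t$ is, and (1) is immediate from
\eqref{hyper0}.

For (2), let $b\ne0$. If $\tr_n(a)=1$, the substitution $x\mapsto x+1$ shows that
$W_f(a,b)=0$. Otherwise $\tr_n(ax)$ vanishes on $\ker\psi_t$. It then equals
$\tr_n(c\psi_t(x))$ for some $c$, and \eqref{hyper} applies. Also $W_f(a,0)=0$ for
$a\neq0$. Hence
$$W_f(a,b)\in\{0,\pm A,\pm2A\}\quad\text{for }(a,b)\ne(0,0).$$
Since $2A<N$, the dimension is $2n$.

It remains to find the multiplicities. By orthogonality,
$\sum_{a,b}W_f(a,b)^j=N^2M_j$, where $M_j$ counts the $j$-tuples with
$\sum x_i=\sum f(x_i)=0$. Clearly $M_1=1$ and $M_2=N$. The same identity for $P$
gives $\sum W_P^2=N^3$, and hence
$$\sum_{a,b}W_P(a,b)^4=N^4+A^2(N^3-N^2)=N^2(3N^2-2N).$$
So the only quadruples with $\sum y_i=\sum P(y_i)=0$ are the $3N^2-2N$ quadruples
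whose entries coincide in pairs. (This is the fact that almost bent functions are APN
\cite{CV}.) Taking $y_4=0$ gives the corresponding triples. A $j$-tuple in $H^j$ with
sum zero has $2^{j-1}$ preimages under $\psi_t$ with sum zero. Therefore
$$M_3=4(3|H|-2)=6N-8,\qquad M_4=8(3|H|^2-2|H|)=6N^2-8N.$$
Let $X_i$ be the number of nonzero pairs with $W_f=iA$, and put $Y_i=X_i+X_{-i}$ and
$Z_i=X_i-X_{-i}$. After the term $(a,b)=(0,0)$ is removed, the four moments read
\begin{align*}
Z_1+2Z_2&=A(N-1)/2, & Y_1+4Y_2&=N(N-1)/2,\\
Z_1+8Z_2&=A(5N-8)/4, & Y_1+16Y_2&=N(5N-8)/4.
\end{align*}
Thus $Z_1=AN/4$, $Z_2=A(N-2)/8$, $Y_1=N^2/4$ and $Y_2=N(N-2)/16$. This is
Table~\ref{five2}, and all its multiplicities are positive.
\end{proof}

\begin{example}
For $m=2$, Table~\ref{five2} shows that $\C_{f_9}$ is a $[31,10]$ code with weight
enumerator
$$1+45z^{8}+160z^{12}+707z^{16}+96z^{20}+15z^{24}.$$
\end{example}

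\begin{Rem}\label{degenerate}
\emph{Substituting the types of Table~\ref{summary} into Table~\ref{three} gives the
three-weight tables of \cite{LLHQ}, apart from one misprint. In the weights of
$\C_{f_7}$, the exponent printed there as $(n+m-1)/2$ should be $(n+m-2)/2$. The three
cases that we exclude, but \cite{LLHQ} does not, are counterexamples to the stated
dimensions.
\begin{itemize}
\item For $\ell=1$, the function $f_7=x^2+x$ is linear, so $\C_{f_7}$ has dimension
$n$.
\item For $m=1$, the function $f_8$ takes its values in $H$, so $\C_{D(f_8)}$ has
dimension $n-1$.
\item For $m=1$, every $\tr_n(bf_9(x))$ is a function on $F/\gf_2\cong\gf_2^2$
vanishing at $0$. These functions span at most one dimension modulo the linear ones,
so $\C_{f_9}$ has dimension at most $4$.
\end{itemize}}
\end{Rem}

\begin{Rem}
\emph{For completeness we recall the bounds on the dual distance $d^\perp$ in
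\cite[Theorem 1]{LLHQ}, whose proof is already short. Let $n\ge4$. Projectivity gives
$d^\perp\ge3$, with equality exactly when three distinct columns sum to zero. For an
$[\ell,k]$ code with $\sum_{i\le j}\binom{\ell}{i}>2^k$, two sets of at most $j$
columns have the same sum, so $d^\perp\le2j$. With $j=3$ this gives $d^\perp\le6$ for
$\C_f$. With $j=2$ it gives $d^\perp\le4$ for $\C_{D(f)}$, and also for $\C_f$ when
$\dim\C_f\le2n-2$. If $\dim\C_{D(f)}=n-1$, the code is the simplex code, and its dual
is the perfect Hamming code.}
\end{Rem}

\section{Conclusion}

We have reproved the results of \cite{LLHQ} on all nine families, together with the
two-to-one properties on which they depend. Beyond basic facts on finite fields, the
proof uses the Gold spectrum, two classical binomials and moment identities, each
proved in a few lines above. It also determines the weight distributions of
$\C_{f_3}$, $\C_{f_8}$ and $\C_{f_9}$. The further quadrinomial in Conjecture 21 of
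\cite{LLHQ} is not treated here.

\end{document}
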